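\documentclass[11pt]{article}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cX}{\mathcal X}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}

\title{A Short Proof That Exact and Pivotal E-Values\\ Are Asymptotically Lossless}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $n$ i.i.d.\ observations are used to test finitely many null
distributions $P_1,\ldots,P_L$ against an alternative $Q$, and write $\ell_n$
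for the optimal e-power of an e-variable that has mean one and the same law
under all the nulls. Answering a question of Zhang, Ramdas and Wang, He and
Cheng used large-sample matrix majorization to prove that
$\ell_n/n\to\min_iD(Q\|P_i)$ under joint atomlessness. We prove their theorem
in full from the law of large numbers. An explicit correction makes the size of
a likelihood-ratio test exactly equal under all the nulls, and the corrected
test yields a two-valued e-variable with the required growth.
\end{abstract}

\section{Introduction}

An e-variable for the null hypothesis $\{P_1,\ldots,P_L\}$ is a nonnegative
statistic whose mean is at most one under each $P_i$ \citep{vovk2021values}. It
is exact if all these means equal one, and pivotal if its distribution under
$P_i$ does not depend on $i$. Its e-power against an alternative $Q$ is its
expected logarithm under $Q$.

Write $\ell_n$ for the optimal e-power of an exact and pivotal e-variable built
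from $n$ i.i.d.\ observations. After their Proposition~4.11,
\citet{zhang2024existence} asked whether $\ell_n/n$ tends to its upper bound
$\min_iD(Q\|P_i)$. \citet{he2026lossless} showed that it does whenever
$(P_1,\ldots,P_L,Q)$ is jointly atomless. Their proof, the only earlier one
known to us, rests on the large-sample matrix-majorization theorem of
\citet{farooq2024matrix}. They reduce to a finite alphabet and verify the
hypotheses of that theorem, a continuum of strict divergence inequalities, for
a binary target experiment. They then remove the randomization by simultaneous
transport and conclude with superadditivity and Fekete's lemma.

We give a direct proof that needs none of these steps. For any positive
$c<\min_iD(Q\|P_i)$, the usual likelihood-ratio region $A$ has probability at
most $e^{-nc}$ under each null and probability tending to one under $Q$. Its
only defect is that its null probabilities differ. Lagrange interpolation
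provides an unbiased estimator $g$ of the null probability of $A$ that is
uniformly $O(e^{-nc})$. Thus $\one_A-g$ has mean zero under every null, and a
shift and rescaling of the same small order turn it into a test whose size is
the same for all the nulls. We carry out this test with the help of one more
observation and bet half of our capital on rejection. The aim of producing a
binary outcome that is exponentially rare under the nulls and likely under $Q$
comes from \citet{he2026lossless}; our contribution is to produce it by a
formula.

Section~\ref{sec:setting} fixes notation and states the theorem.
Section~\ref{sec:equalize} gives the correction, and Section~\ref{sec:proof}
uses it to prove the theorem. Section~\ref{sec:discussion} discusses the role
of joint atomlessness.

\section{Setting and main result}
\label{sec:setting}

Let $P_1,\ldots,P_L$ and $Q$ be Borel probability measures on a Polish space
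$\cX$, where $L\geq1$. Listing a null twice imposes no new constraint, so we
take $P_1,\ldots,P_L$ to be distinct. Logarithms are to base $e$, with
$\log0=-\infty$. The relative entropy $D(Q\|P)$ equals $\E_Q\log(dQ/dP)$ if
$Q\ll P$, and $+\infty$ otherwise.

A measurable function $E:\cX^n\to[0,\infty)$ is \emph{exact} when
$\E_{P_i^{\otimes n}}E=1$ for all $i$, and \emph{pivotal} when its law under
$P_i^{\otimes n}$ is the same for all $i$. Set
\[
  \ell_n:=\sup_E\,\E_{Q^{\otimes n}}\log E,
  \qquad
  R:=\min_{1\leq i\leq L}D(Q\|P_i),
\]
where $E$ ranges over the exact and pivotal functions for which the expectation
exists in $[-\infty,\infty]$. The hypothesis of the theorem is taken from
\cite[Definition~2.2]{zhang2024existence}.

\begin{definition}[Joint atomlessness]\label{def:ja}
Probability measures $S_1,\ldots,S_d$ on $\cX$ are \emph{jointly atomless} if,
for some probability measure $\mu$ that dominates them all, there is a
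measurable $\xi:\cX\to\R$ which under $\mu$ has an atomless law and is
independent of the vector $(dS_j/d\mu)_{j=1}^d$.
\end{definition}

\begin{theorem}[He and Cheng \cite{he2026lossless}]\label{thm:main}
If $(P_1,\ldots,P_L,Q)$ is jointly atomless and $Q\notin\{P_1,\ldots,P_L\}$,
then
\begin{equation}\label{eq:main}
  \lim_{n\to\infty}\frac{\ell_n}{n}=\min_{1\leq i\leq L}D(Q\|P_i).
\end{equation}
\end{theorem}

No absolute continuity is assumed, and the right-hand side may be infinite.

\section{Equalizing the size of a test}
\label{sec:equalize}

The following lemma replaces any rejection region by a randomized test with one
common size. It is essential that the constant $M$ does not depend on $n$.

\begin{lemma}[Size equalization]\label{lem:equalize}
There is a constant $M\in(0,\infty)$, depending only on $P_1,\ldots,P_L$, with
the following property. Let $n\geq L$ and $\varepsilon>0$, and let
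$A\subseteq\cX^n$ be measurable with $P_i^{\otimes n}(A)\leq\varepsilon$ for
all $i$. Then some measurable $\varphi:\cX^n\to[0,1]$ satisfies
\[
  \varphi\geq\frac{\one_A}{1+2M\varepsilon}
  \qquad\text{and}\qquad
  \E_{P_i^{\otimes n}}\varphi=\frac{M\varepsilon}{1+2M\varepsilon}
  \quad(1\leq i\leq L).
\]
\end{lemma}

\begin{proof}
For $j\neq k$ in $\{1,\ldots,L\}$, fix a Borel set $C_{jk}\subseteq\cX$ with
$P_j(C_{jk})\neq P_k(C_{jk})$. Define
\begin{equation}\label{eq:lagrange}
  f_j(x):=\prod_{\substack{1\leq k\leq L\\ k\neq j}}
  \frac{\one_{C_{jk}}(x_k)-P_k(C_{jk})}{P_j(C_{jk})-P_k(C_{jk})},
  \qquad
  M:=\sum_{j=1}^L\sup_x|f_j(x)|,
\end{equation}
where an empty product is $1$. Each $f_j$ is bounded and involves only
$x_1,\ldots,x_L$, so $M$ is finite and does not depend on $n$. The factors of
$f_j$ use different coordinates and are therefore independent under
$P_i^{\otimes n}$. If $i=j$, they all have mean one. If $i\neq j$, the factor
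with $k=i$ has mean zero. Hence
\begin{equation}\label{eq:dual}
  \E_{P_i^{\otimes n}}f_j=\one_{\{i=j\}},
\end{equation}
and in particular $M>0$. Now put
\[
  g:=\sum_{j=1}^LP_j^{\otimes n}(A)\,f_j,
  \qquad
  \varphi:=\frac{\one_A-g+M\varepsilon}{1+2M\varepsilon}.
\]
Since $|g|\leq M\varepsilon$, we have
$\one_A/(1+2M\varepsilon)\leq\varphi\leq1$. By \eqref{eq:dual}, $\one_A-g$ has
mean zero under every $P_i^{\otimes n}$, which gives the stated mean of
$\varphi$.
\end{proof}

\begin{remark}[Origin of the ingredients]
The products in \eqref{eq:lagrange} are modeled on Lagrange's interpolation
polynomials. Identity \eqref{eq:dual} is an explicit form of the known linear
independence of high tensor powers of distinct probability measures; see
\citet{vandermeulen2015identifiability}. Tensor powers are used in a related
way to obtain nontrivial exact e-variables in
\cite[Theorem~4.9 and Example~4.10]{zhang2024existence}. Shifting and rescaling
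a bounded mean-zero statistic is a classical way to construct tests of constant
size \cite[Section~4.3]{lehmann2005testing}.
\end{remark}

\section{The two-valued e-variable}
\label{sec:proof}

We shall apply Lemma~\ref{lem:equalize} to the standard regions from the direct
half of the Chernoff--Stein lemma \cite[Section~11.8]{cover2006elements}. We
include the argument, allowing infinite divergences.

\begin{lemma}[Likelihood-ratio regions]\label{lem:stein}
If $0<c<R$, there are measurable sets $A_n\subseteq\cX^n$ such that
$P_i^{\otimes n}(A_n)\leq e^{-nc}$ for all $i$ and $n$, and
$Q^{\otimes n}(A_n)\to1$.
\end{lemma}

\begin{proof}
Let $p_1,\ldots,p_L,q$ be the densities with respect to a common dominating
probability measure, and set
\[
  A_n:=\Bigl\{x\in\cX^n:\ \prod_{t=1}^nq(x_t)>e^{nc}\prod_{t=1}^np_i(x_t)
  \ \text{ for all }i\Bigr\}.
\]
Integrating the defining inequality over $A_n$ gives
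$P_i^{\otimes n}(A_n)\leq e^{-nc}$.

Under $Q$, the variable $W_i=\log(q/p_i)$ lies in $(-\infty,\infty]$ almost
surely. Its negative part is at most $p_i/q$, hence integrable. Its mean is
$D(Q\|P_i)>c$, both quantities being $+\infty$ if $Q(p_i=0)>0$. By monotone
convergence, $\min(W_i,K)$ has mean greater than $c$ for some finite $K$. The
weak law of large numbers for this integrable variable shows that
$Q^{\otimes n}\bigl(\sum_{t=1}^nW_i(x_t)>nc\bigr)\to1$. Up to a
$Q^{\otimes n}$-null set, $A_n$ is the intersection of these $L$ events.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{A common uniform variable.}
Take $\mu$ and $\xi$ from Definition~\ref{def:ja}, let $F$ be the distribution
function of $\xi$ under $\mu$, and put $U=F(\xi)$. Since $F$ is continuous, $U$
is uniform on $[0,1]$ under $\mu$. For each $S\in\{P_1,\ldots,P_L,Q\}$, the
independence of $\xi$ and $dS/d\mu$ gives
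\begin{equation}\label{eq:uniform}
  S(U\leq u)=\E_\mu\Bigl[\one_{\{U\leq u\}}\frac{dS}{d\mu}\Bigr]=u,
  \qquad 0\leq u\leq1.
\end{equation}

\smallskip
\noindent\emph{The lower bound.}
We have $R>0$ because $Q$ is not a null. Fix $c\in(0,R)$ and take $A_n$ from
Lemma~\ref{lem:stein}. For $n\geq L$, let $\varphi_n$ be the test given by
Lemma~\ref{lem:equalize} for $A=A_n$ and $\varepsilon=e^{-nc}$, and define
\[
  B_n:=\bigl\{x\in\cX^{n+1}:\ U(x_{n+1})\leq\varphi_n(x_1,\ldots,x_n)\bigr\}.
\]
By \eqref{eq:uniform} and Fubini's theorem,
$S^{\otimes(n+1)}(B_n)=\E_{S^{\otimes n}}\varphi_n$ for each $S$ as above. Thus
$B_n$ has the same probability $\alpha_n\in(0,Me^{-nc}]$ under every null,
while
\[
  \beta_n:=Q^{\otimes(n+1)}(B_n)
  \geq\frac{Q^{\otimes n}(A_n)}{1+2Me^{-nc}}\longrightarrow1.
\]
The two-valued statistic
\[
  E:=\frac12+\frac{\one_{B_n}}{2\alpha_n}
\]
therefore has the same law, with mean one, under every null. That is, it is
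exact and pivotal. Since $\log E\geq\one_{B_n}\log(1/\alpha_n)-\log2$, we obtain
\begin{equation}\label{eq:lower}
  \ell_{n+1}\geq\beta_n\,(nc-\log M)-\log2.
\end{equation}
Hence $\liminf_n\ell_n/n\geq c$. Letting $c\uparrow R$ gives
$\liminf_n\ell_n/n\geq R$, whether or not $R$ is finite.

\smallskip
\noindent\emph{The upper bound.}
This half is standard. We may assume that $R<\infty$. Choose $i$ with
$D(Q\|P_i)=R$ and let $Z=dQ^{\otimes n}/dP_i^{\otimes n}$. Under
$Q^{\otimes n}$, we have $0<Z<\infty$ almost surely, and $\log Z$ is integrable
with mean $nR$. Every exact $E$ satisfies
\[
  \log E\leq\log Z+\frac EZ-1\quad Q^{\otimes n}\text{-a.s.},
  \qquad
  \E_{Q^{\otimes n}}\frac EZ
  =\E_{P_i^{\otimes n}}\bigl[E\one_{\{Z>0\}}\bigr]\leq1.
\]
Taking expectations gives $\ell_n\leq nR$ for all $n$, and \eqref{eq:main}
follows.
\end{proof}

\section{Discussion}
\label{sec:discussion}

Inequality \eqref{eq:lower} explains why exactness and pivotality do not affect
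the growth rate. Equalizing the size of a test costs a constant factor $M$,
randomizing costs one observation, and keeping the e-variable away from zero
costs $\log2$. All three losses disappear on division by $n$.

\citet{zhang2024existence} point out that joint atomlessness amounts to
allowing additional randomization. In our proof it serves only to turn the test
$\varphi_n$ into an event. Quoting a classical theorem for this step gives the
result under a weaker hypothesis, one that follows from \eqref{eq:uniform} and
does not involve $Q$.

\begin{proposition}[Atomless nulls]
If none of $P_1,\ldots,P_L$ has a point mass, then \eqref{eq:main} holds for
every $Q\notin\{P_1,\ldots,P_L\}$.
\end{proposition}

\begin{proof}
The bound $\ell_n\leq nR$ and the two lemmas did not use joint atomlessness.
Suppose first that $Q(\{z\})>0$ for some $z$. For every $t>0$, the statistic
$1+t\one_{\{x_1=z\}}$ equals one almost surely under each null and has e-power
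$Q(\{z\})\log(1+t)$. Thus $\ell_n=\infty$ for all $n$, and so $R=\infty$ too.

Otherwise, the measures $P_i^{\otimes n}$ and $Q^{\otimes n}$ on the Polish
space $\cX^n$ have no point masses and are therefore atomless. We use
Lyapunov's theorem in the form due to \citet{dvoretzky1951relations}: if
$\nu_1,\ldots,\nu_d$ are finite atomless measures on a measurable space and
$\varphi$ is a measurable function with values in $[0,1]$, then some measurable
set $B$ satisfies $\nu_j(B)=\int\varphi\,d\nu_j$ for all $j$. Applied to
$\varphi_n$, it gives a subset of $\cX^n$ that can take the place of $B_n$ in
the proof of Theorem~\ref{thm:main}. This yields \eqref{eq:lower} with $\ell_n$
on the left.
\end{proof}

The hypothesis cannot simply be dropped. Let $\cX=\{0,1\}$, and take two
Bernoulli nulls, with parameters $1/2$ and a transcendental $\theta\in(0,1)$.
The probability of a set $B\subseteq\cX^n$ under the parameter $t$ is a
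polynomial $h(t)$ with integer coefficients. If $h(\theta)=h(1/2)$, then $h$ is
constant, with value $h(0)\in\{0,1\}$. Every pivotal statistic is therefore
constant, so $\ell_n=0$ for all $n$, although $R>0$ for each $Q$ outside the
null.

\begingroup
\footnotesize
\setlength{\bibsep}{1pt}
\endgroup

\end{document}
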